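\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\X}{\mathrm X}
\newcommand{\bA}{\mathbf A}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bsi}{\boldsymbol\sigma}
\newcommand{\Gf}{G_{\mathbf f}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Constrained energy problems: a direct proof of solvability]
{Constrained energy problems for infinite dimensional vector measures:\\
a direct proof of solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zorii's theorem on the existence and vague
compactness of minimizers in the constrained energy problem with an external
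field, for a consistent kernel and a condenser of countably many closed plates
in a locally compact space. We show directly that the sublevel sets of the
weighted energy are vaguely compact. Loss of mass at infinity is excluded by
one quadratic inequality, and neither a completeness theorem nor equilibrium
measures are needed. The argument also replaces the three hypotheses on each
plate by a single weaker one, which is sharp for one plate and a perfect kernel.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\X$ be a locally compact Hausdorff space. The real Radon measures on $\X$
carry the \emph{vague} topology, that of pointwise convergence on the space
$\mathrm C_0(\X)$ of compactly supported continuous functions. We write
$\langle\psi,\nu\rangle:=\int\psi\,d\nu$, and $\mathfrak M^+(F)$ for the
nonnegative measures supported by a closed set $F$. For a locally compact space
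$\mathrm Y$, the class $\Phi(\mathrm Y)$ is formed by the lower semicontinuous
(l.s.c.) functions $\mathrm Y\to(-\infty,\infty]$, which are required to be
nonnegative if $\mathrm Y$ is noncompact.

Fix a symmetric \emph{kernel} $\kappa\in\Phi(\X\times\X)$. Potentials and
mutual energies are denoted by
\[
\kappa(x,\nu):=\int\kappa(x,y)\,d\nu(y),\qquad
\kappa(\nu,\nu_1):=\int\kappa\,d(\nu\otimes\nu_1).
\]
The kernel is assumed \emph{positive definite}: $\kappa(\nu,\nu)\ge0$ whenever
this energy is defined. The signed measures of finite energy, that is, those
whose positive and negative parts have finite energy, then form a linear space
$\mathcal E$ with the semidefinite scalar product $\kappa(\nu,\nu_1)$ and the
seminorm $\|\nu\|:=\kappa(\nu,\nu)^{1/2}$ (see \cite[Sec.~3.1]{F1}). Put
$\mathcal E^+(F):=\mathcal E\cap\mathfrak M^+(F)$ and
$\mathcal E^+:=\mathcal E^+(\X)$.

Let $I$ be a countable set, split into $I^+$ and a possibly empty $I^-$, and
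let $\alpha_i:=\pm1$ for $i\in I^\pm$. A \emph{condenser} is a family
$\bA=(A_i)_{i\in I}$ of nonempty closed sets such that each compact set meets
only finitely many of them, and the two unions
$A^\pm:=\bigcup_{i\in I^\pm}A_i$ are disjoint. The product
$\mathfrak M^+(\bA):=\prod_{i\in I}\mathfrak M^+(A_i)$ is given the product
topology, again called vague. An \emph{external field}
$\mathbf f=(f_i)_{i\in I}$ will have the form
\begin{equation}\label{field}
f_i=\psi_i+\alpha_i\kappa(\cdot,\zeta),\quad\text{where }\psi_i\in\Phi(\X)
\text{ and }\zeta\in\mathcal E.
\end{equation}
This covers Case~I ($\zeta=0$) and Case~II (all $\psi_i=0$) of \cite{Z}. The
\emph{energy} and the \emph{weighted energy} of
$\bmu=(\mu^i)_{i\in I}\in\mathfrak M^+(\bA)$ are
\[
\kappa(\bmu,\bmu):=\sum_{i,j\in I}\alpha_i\alpha_j\kappa(\mu^i,\mu^j),\qquad
\Gf(\bmu):=\kappa(\bmu,\bmu)+2\sum_{i\in I}\langle f_i,\mu^i\rangle,
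\]
a series being regarded as finite only if it converges absolutely.

Suppose given numbers $a_i>0$, continuous functions $g_i:A_i\to(0,\infty)$, and
a \emph{constraint} $\bsi\in\mathfrak M^+(\bA)$. Call $\bmu$ \emph{admissible}
if $\kappa(\bmu,\bmu)$ and $\Gf(\bmu)$ are finite and
\[
\mu^i\le\sigma^i,\quad\langle g_i,\mu^i\rangle=a_i\quad\text{for all }i\in I.
\]
The problem is to minimize $\Gf$ over the admissible measures. Let
$\mathfrak S$ denote the set of minimizers.

There are two obstacles to a compactness argument. The attraction between
opposite plates and the potential of $\zeta$ may destroy the vague lower
semicontinuity of $\Gf$, and mass may escape to infinity along a noncompact
plate. Zorii \cite[Theorem~6.2]{Z} nevertheless proved that, for consistent
kernels and under suitable conditions on the plates, $\mathfrak S$ is nonempty
and vaguely compact (Theorem~\ref{th:Z} below). She shows that minimizing nets
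are Cauchy in an energy semimetric, proves a completeness theorem for vector
measures, and studies the resulting class of extremal measures, whose
compactness comes from a theorem on iterated limits. Escape of mass is excluded
by means of Fuglede's interior equilibrium measures of the sets
$A_i\setminus K$, $K$ compact. These are shown to form a second Cauchy net,
tending to zero, and their potentials enter a H\"older estimate.

The later work known to us retains this approach. The extension to touching
Borel plates \cite{Z19} relies on the same completeness theorem, and the scalar
theory for sets that need not be closed \cite{Z22} rests on strong completeness
and inner capacitary measures; see also \cite[Theorem~1.1]{Z25}. We consider
closed plates only, as in \cite{Z}.

Our proof meets both obstacles with the definition of consistency itself: for
nonnegative measures of bounded energy, vague convergence implies weak
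convergence in $\mathcal E$. Since the seminorm is weakly l.s.c., this disposes
of the first obstacle. As for the second, pieces of the escaping mass, once
normalized, would tend to zero vaguely and hence weakly. But they lie in a
convex set at positive distance from zero, which is impossible
(Lemma~\ref{lem:mass}). Thus all sublevel sets of $\Gf$ are vaguely compact,
and both assertions of the theorem follow together.

Several ingredients are borrowed. The reduction to scalar measures in
Lemma~\ref{lem:scalar}, the bound \eqref{bound}, and the application of
consistency to the positive and negative parts separately come from
\cite[Sec.~3.3, Lemmas~5.2 and~7.2, Theorem~7.4]{Z}; what we need of them is
proved below. Scalar fields of the form \eqref{field} appear in \cite{Z22}.
Compactness of sublevel sets is the usual direct method, applied to logarithmic
vector problems by Hardy and Kuijlaars \cite{HK}. The link between consistency
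and vague continuity of integrals on sets of bounded energy is due to Fuglede
\cite{F2,F3}. The last step of Lemma~\ref{lem:mass} is an elementary instance
of Mazur's theorem that the weak and strong closures of a convex set coincide.
Our contribution is to use it in place of equilibrium measures, and to observe
that strong convergence can be left out of the proof altogether.

\section{Preliminaries: vague topology, consistency, capacity}\label{sec:prel}

We use the following standard facts of integration theory (see \cite{B} and
\cite[Secs.~1, 2]{F1}). Recall that the integral of an l.s.c.\ function
$\psi\ge0$ is the supremum of the integrals of those $\varphi\in\mathrm C_0$
with $0\le\varphi\le\psi$.

\begin{itemize}
\item[(V$_1$)] For $\psi\in\Phi(\mathrm Y)$, the map
$\nu\mapsto\langle\psi,\nu\rangle\in(-\infty,\infty]$ is vaguely l.s.c.\ on
$\mathfrak M^+(\mathrm Y)$, and additive over locally finite sums of measures.
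\item[(V$_2$)] The energy is vaguely l.s.c.\ on $\mathfrak M^+(\X)$. For
$\nu,\nu_1\ge0$ we have $\kappa(\cdot,\nu)\in\Phi(\X)$ and
$\kappa(\nu,\nu_1)=\langle\kappa(\cdot,\nu),\nu_1\rangle$.
\item[(V$_3$)] A vaguely closed set of measures is vaguely compact if it is
bounded on each $\varphi\in\mathrm C_0(\X)$. For closed $F$, the cone
$\mathfrak M^+(F)$ is vaguely closed, and its vague topology is that of
pointwise convergence on $\mathrm C_0(F)$.
\end{itemize}

As in \cite[Sec.~2]{Z}, the kernel is \emph{consistent} if it has the following
property.\footnote{Fuglede \cite{F1,F2} also gave an equivalent definition:
a Cauchy net in $(\mathcal E^+,\|\cdot\|)$ converges in the seminorm to each of
its vague cluster points. Both forms are used in \cite{Z}. For a reader who
starts from this one, here is the standard derivation of (C). If (C) fails,
then $\kappa(\nu_s-\nu,\lambda)\ge1$ along a subnet, for some
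$\lambda\in\mathcal E$. Let $H_s$ be the convex hull of the tail
$\{\nu_u:u\ge s\}$ of that subnet. Then $d_s:=\inf_{H_s}\|\cdot\|^2$ increases
to a finite $d$. Pick $\eta_{s,n}\in H_s$ with $\|\eta_{s,n}\|^2\le d+1/n$. By
the parallelogram law,
$\|\eta_{s,n}-\eta_{s',n'}\|^2\le4(d-d_u)+2/n+2/n'$ for $s,s'\ge u$. So
$(\eta_{s,n})$ is Cauchy. It tends to $\nu$ vaguely, hence in the seminorm,
contrary to $\kappa(\eta_{s,n}-\nu,\lambda)\ge1$.}

\begin{itemize}
\item[(C)] \emph{If a net $(\nu_s)\subset\mathcal E^+$ with
$\sup_s\|\nu_s\|<\infty$ tends vaguely to $\nu$, then
$\kappa(\nu_s,\lambda)\to\kappa(\nu,\lambda)$ for every $\lambda\in\mathcal E$.}
\end{itemize}
Here $\nu\in\mathcal E^+$ automatically, by (V$_2$). A consistent kernel is
\emph{perfect} if $\|\cdot\|$ is a norm.

The \emph{interior capacity} $C(E)$ of $E\subset\X$ is defined by
$1/C(E):=\inf\kappa(\nu,\nu)$, where $\nu$ runs over the probability measures
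with compact support in $E$, and $\inf\varnothing:=\infty$. A statement holds
\emph{nearly everywhere} (n.e.) if the set where it fails has interior capacity
zero. We also need a weighted analogue. For a closed set $F$ and a continuous
$g:F\to(0,\infty)$, put
\begin{gather*}
P(F,g):=\bigl\{\nu\in\mathcal E^+(F):\ \operatorname{supp}\nu
\text{ is compact},\ \langle g,\nu\rangle=1\bigr\},\\
w(F,g):=\inf_{\nu\in P(F,g)}\|\nu\|^2.
\end{gather*}

\section{Vector measures and their weighted energies}

Note that either $\X$ is compact, and then $I$ is finite, or else $\kappa$ and
all $\psi_i$ are nonnegative. For $\bmu\in\mathfrak M^+(\bA)$, define
\[
\mu^\pm:=\sum_{i\in I^\pm}\mu^i,\qquad R\bmu:=\mu^+-\mu^-,\qquad
\Psi(\bmu):=\sum_{i\in I}\langle\psi_i,\mu^i\rangle\in(-\infty,\infty].
\]
Since $\bA$ is locally finite, $\mu^+$ and $\mu^-$ are Radon measures that
depend vaguely continuously on $\bmu$. The function $\Psi$ is vaguely l.s.c.,
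being a sum of l.s.c.\ functions that are nonnegative or finite in number.

\begin{lemma}\label{lem:scalar}
The energy of $\bmu\in\mathfrak M^+(\bA)$ is finite if and only if
$\mu^+,\mu^-\in\mathcal E^+$. In that case
\begin{equation}\label{G}
\Gf(\bmu)=\|R\bmu+\zeta\|^2-\|\zeta\|^2+2\Psi(\bmu).
\end{equation}
\end{lemma}

\begin{proof}
Group the terms $\kappa(\mu^i,\mu^j)$ into four blocks according to the signs
$\alpha_i,\alpha_j$. By (V$_1$), the blocks sum to $\kappa(\mu^+,\mu^+)$,
$\kappa(\mu^-,\mu^-)$ and, twice, $\kappa(\mu^+,\mu^-)$. The terms are
nonnegative or finite in number. Hence absolute convergence means that these
sums are finite, that is, $\mu^\pm\in\mathcal E^+$; and then
$\kappa(\bmu,\bmu)=\|R\bmu\|^2$. In the same way, (V$_1$) and (V$_2$) applied
to $\kappa(\cdot,\zeta^+)$ and $\kappa(\cdot,\zeta^-)$ show that
$\sum_i\alpha_i\langle\kappa(\cdot,\zeta),\mu^i\rangle$ converges absolutely to
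$\kappa(\zeta,R\bmu)$. Completing the square gives \eqref{G}.
\end{proof}

\section{Main results}

\subsection{Standing assumptions}
These are the same as in \cite[Sec.~6.1]{Z}. The kernel is consistent, at least
one admissible measure exists, and, if $I^-\ne\varnothing$,
\begin{equation}\label{stand}
m:=\sum_{i\in I}\frac{a_i}{\inf_{A_i}g_i}<\infty\quad\text{and}\quad
\kappa\le b\ \text{ on }A^+\times A^-\ \text{ for some }b\in[0,\infty).
\end{equation}

\subsection{Existence and vague compactness of minimizers}

\begin{theorem}[{Zorii \cite[Theorem~6.2]{Z}}]\label{th:Z}
Let the standing assumptions hold, and let each $i\in I$ satisfy the following
conditions:
\begin{itemize}
\item[\rm(a)] $\inf_{A_i}g_i>0$, or $A_i$ is $\sigma$-compact;
\item[\rm(b)] $g_i$ is bounded on $A_i$, or
$g_i^{r_i}\le\kappa(\cdot,\tau_i)$ n.e.\ in $A_i$ for some $r_i\in(1,\infty)$
and $\tau_i\in\mathcal E$;
\item[\rm(c)] $A_i$ is compact, or $C(A_i)<\infty$.
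\end{itemize}
Then $\mathfrak S$ is nonempty and vaguely compact.
\end{theorem}

Condition (a) will not be used, and (b) and (c) serve only to verify the
hypothesis of the following statement.

\begin{theorem}\label{th:main}
Let the standing assumptions hold, and suppose that
\begin{equation}\label{W}
w(A_i,g_i)>0\quad\text{for every noncompact plate }A_i.
\end{equation}
Then for every $t\in\mathbb R$ the set $L_t$ of admissible $\bmu$ with
$\Gf(\bmu)\le t$ is vaguely compact. In particular, $\mathfrak S$ is nonempty
and vaguely compact.
\end{theorem}

\section{$g$-masses of vague limits}

In this section $F$ is closed and noncompact, $g:F\to(0,\infty)$ is continuous,
$P:=P(F,g)$, and $w:=w(F,g)$. As $\X$ is then noncompact, $\kappa\ge0$, and so
\begin{equation}\label{mono}
0\le\nu_1\le\nu\quad\text{implies}\quad\|\nu_1\|\le\|\nu\|.
\end{equation}

\begin{lemma}\label{lem:w}
Suppose $C(F)<\infty$. If $g$ is bounded, or if $g^r\le\kappa(\cdot,\tau)$
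n.e.\ in $F$ for some $r\ge1$ and $\tau\in\mathcal E$, then $w>0$.
\end{lemma}

\begin{proof}
Let $\nu\in P$. By the definition of capacity, $\nu(\X)\le C(F)^{1/2}\|\nu\|$.
For bounded $g$ this gives $1\le C(F)^{1/2}\|\nu\|\sup g$. In the other case,
the Borel set where $g^r\le\kappa(\cdot,\tau)$ fails is $\nu$-null. Otherwise
the restriction of $\nu$ to some compact subset of it would be nonzero and of
finite energy, and the set would have positive capacity. Hence
$g\le1+g^r\le1+\kappa(\cdot,\tau)$ holds $\nu$-a.e., and
\[
1=\langle g,\nu\rangle\le\nu(\X)+\kappa(\tau,\nu)
\le\bigl(C(F)^{1/2}+\|\tau\|\bigr)\|\nu\|.
\]
In both cases $\|\nu\|$ is bounded away from zero on $P$.
\end{proof}

\begin{lemma}\label{lem:mass}
Suppose $w>0$. Let a net $(\mu_s)\subset\mathcal E^+(F)$ tend vaguely to $\mu$,
and let $\|\mu_s\|\le M$ and $\langle g,\mu_s\rangle=a$ for all $s$, where
$M,a<\infty$. Then $\langle g,\mu\rangle=a$.
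\end{lemma}

\begin{proof}
By (V$_1$), $\langle g,\mu\rangle\le a$. Assume that
$\langle g,\mu\rangle<a-\delta$ for some $\delta>0$.

Given a compact $K\subset F$, take $\varphi\in\mathrm C_0(F)$ with
$0\le\varphi\le1$ and $\varphi=1$ on $K$. Since
$\langle g\varphi,\mu_s\rangle\to\langle g\varphi,\mu\rangle<a-\delta$, there
is an $s$ with $\langle g(1-\varphi),\mu_s\rangle>\delta$. By the definition of
the integral, $\langle gh,\mu_s\rangle>\delta$ for some $h\in\mathrm C_0(F)$
with $0\le h\le1-\varphi$. In view of \eqref{mono}, the measure
$\nu_K:=h\mu_s/\langle gh,\mu_s\rangle$ satisfies
\[
\nu_K\in P,\qquad\nu_K(K)=0,\qquad\|\nu_K\|\le M/\delta.
\]
In particular $w<\infty$. When the compact sets $K\subset F$ are directed by
inclusion, $\nu_K\to0$ vaguely. By (C), therefore, $\kappa(\nu,\nu_K)\to0$ for
each $\nu\in P$.

For $\nu\in P$ and $\varepsilon>0$ we have
$(\nu+\varepsilon\nu_K)/(1+\varepsilon)\in P$, whence
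\[
(1+\varepsilon)^2w\le\|\nu+\varepsilon\nu_K\|^2
\le\|\nu\|^2+2\varepsilon\kappa(\nu,\nu_K)+\varepsilon^2M^2/\delta^2.
\]
Pass to the limit in $K$, and then take the infimum over $\nu\in P$. This gives
$(1+\varepsilon)^2w\le w+\varepsilon^2M^2/\delta^2$, so that
$2w\le\varepsilon M^2/\delta^2$. Since $\varepsilon$ is arbitrary, $w=0$, a
contradiction.
\end{proof}

\section{Proof of Theorems~\ref{th:Z} and~\ref{th:main}}

By Lemma~\ref{lem:w}, conditions (b) and (c) imply \eqref{W}. It is thus enough
to prove Theorem~\ref{th:main}. Fix $t\in\mathbb R$. The set $L_t$ lies in
\[
Q:=\prod_{i\in I}\bigl\{\nu\in\mathfrak M^+(A_i):\ \nu\le\sigma^i,\
\langle g_i,\nu\rangle\le a_i\bigr\}.
\]
Each factor is vaguely closed by (V$_1$), and on it
$|\langle\varphi,\nu\rangle|\le a_i\sup_{A_i}(|\varphi|/g_i)<\infty$ for
$\varphi\in\mathrm C_0(\X)$. So $Q$ is compact, by (V$_3$) and Tychonoff's
theorem.

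The l.s.c.\ function $\Psi$ is bounded below on the compact set $Q$. Hence, by
\eqref{G}, $\|R\bmu\|$ is bounded on $L_t$. Moreover, on $Q$ the quantity
$\kappa(\mu^+,\mu^-)$ vanishes if $I^-=\varnothing$, and is at most $bm^2$
otherwise, by \eqref{stand}. Consequently there is $M<\infty$ with
\begin{equation}\label{bound}
\|\mu^+\|^2+\|\mu^-\|^2=\|R\bmu\|^2+2\kappa(\mu^+,\mu^-)\le M^2
\quad\text{for all }\bmu\in L_t.
\end{equation}

We now show that $L_t$ is closed in $Q$. Let a net $(\bmu_s)\subset L_t$ tend
vaguely to $\bmu\in Q$. Then $\langle g_i,\mu^i\rangle=a_i$ for every $i$.
Indeed, if $A_i$ is compact, this holds because $g_i\in\mathrm C_0(A_i)$. If
not, then $\|\mu_s^i\|\le M$ by \eqref{mono} and \eqref{bound}, and
Lemma~\ref{lem:mass} applies.

Further, $\mu_s^\pm\to\mu^\pm$ vaguely. By \eqref{bound} and (V$_2$) we have
$\mu^\pm\in\mathcal E^+$, so $\bmu$ has finite energy by
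Lemma~\ref{lem:scalar}. Put $\eta_s:=R\bmu_s+\zeta$ and $\eta:=R\bmu+\zeta$.
Property (C), applied to $(\mu_s^+)$ and to $(\mu_s^-)$, gives
\[
\|\eta_s\|^2\ge2\kappa(\eta_s,\eta)-\|\eta\|^2\longrightarrow\|\eta\|^2.
\]
Since $\Psi$ is l.s.c., \eqref{G} yields
$-\infty<\Gf(\bmu)\le\liminf_s\Gf(\bmu_s)\le t$. Thus $\bmu\in L_t$, and $L_t$
is compact.

Finally, let $G_*<\infty$ be the infimum of $\Gf$ over the admissible measures.
Then $\mathfrak S=\bigcap_{t>G_*}L_t$ is the intersection of a nested family of
nonempty closed subsets of the compact space $Q$. It is therefore nonempty and
compact.\hfill$\square$

\begin{remark}
The inequalities $\mu^i\le\sigma^i$ entered the proof only as vaguely closed
conditions. Both theorems thus remain true if some or all of them are omitted.
\end{remark}

\section{On the sharpness of condition \eqref{W}}

This section is not needed for the proofs above. Let $I=I^+=\{1\}$, let
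$F:=A_1$ be noncompact, and write $g:=g_1$.

\begin{example}
Condition \eqref{W} is strictly weaker than (b) and (c) together. Take the
Newtonian kernel $|x-y|^{-1}$, $F=\X=\mathbb R^3$, and
$g(x)=\min\{1,|x|^{-1}\}$. Then $g$ is the potential of the uniform probability
measure $\tau$ on the unit sphere, and $\|\tau\|=1$. Hence
$1=\kappa(\tau,\nu)\le\|\nu\|$ for $\nu\in P(F,g)$. So $w(F,g)\ge1$, although
$C(F)=\infty$.
\end{example}

\begin{proposition}
Let $\kappa$ be perfect. Then $w(F,g)>0$ if and only if
$\mathfrak S\ne\varnothing$ for all $\sigma^1$, $f_1$, and $a_1$ for which an
admissible measure exists.
\end{proposition}

\begin{proof}
If $w(F,g)>0$, apply Theorem~\ref{th:main}. If $w(F,g)=0$, we build a
constraint in the manner of \cite[Sec.~12]{Z} and \cite[Sec.~9]{DHSZ}. Choose
$\nu_k\in P(F,g)$ with $\|\nu_k\|\le2^{-k}$. Every nonempty compact $K$ has
finite capacity, because the energy attains its infimum over the probability
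measures on $K$ and $\|\cdot\|$ is a norm. By \eqref{mono},
$\nu_k(K)\le C(K)^{1/2}2^{-k}$, so $\sigma^1:=\sum_k\nu_k$ is a Radon measure
supported by $F$. For $f_1=0$ and $a_1=1$ all the $\nu_k$ are admissible, and
hence $G_*=0$. A minimizer would have norm zero and $g$-mass one, which is
impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} N.~Bourbaki, \emph{Int\'egration}, Chaps.~I--V, Hermann, Paris.

\bibitem{DHSZ} P.\,D.~Dragnev, D.~Hardin, E.\,B.~Saff, N.~Zorii,
\emph{Minimum Riesz energy problems for a condenser with ``touching plates''},
arXiv:1504.03805 (2015).

\bibitem{F1} B.~Fuglede, \emph{On the theory of potentials in locally compact
spaces}, Acta Math. \textbf{103} (1960), 139--215.

\bibitem{F2} B.~Fuglede, \emph{Caract\'erisation des noyaux consistants en
th\'eorie du potentiel}, C.~R. Acad. Sci. Paris \textbf{255} (1962), 241--243.

\bibitem{F3} B.~Fuglede, \emph{Symmetric function kernels and sweeping of
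measures}, arXiv:1605.08660 (2016).

\bibitem{HK} A.~Hardy, A.\,B.\,J.~Kuijlaars, \emph{Weakly admissible vector
equilibrium problems}, arXiv:1110.6800 (2011).

\bibitem{Z} N.~Zorii, \emph{Constrained energy problems with external fields
for infinite dimensional vector measures}, arXiv:1010.2126 (2010).

\bibitem{Z19} N.~Zorii, \emph{Condensers with infinitely many touching Borel
plates and minimum energy problems}, arXiv:1903.08917 (2019).

\bibitem{Z22} N.~Zorii, \emph{Minimum energy problems with external fields on
locally compact spaces}, arXiv:2207.14342 (2022).

\bibitem{Z25} N.~Zorii, \emph{Weighted minimum $\alpha$-Green energy problems},
arXiv:2505.02260 (2025).

\end{thebibliography}
\end{document}
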